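\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,geometry,hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{que}[theorem]{Question}
\newcommand{\kk}{\Bbbk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\wt}{wt}

\begin{document}
\title[PI Hopf domains are finite over their centers]{Hopf domains satisfying a polynomial identity are finite over their centers}
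\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every affine noetherian PI Hopf domain over an algebraically closed field is a finitely generated module over its center. This answers a question of Andruskiewitsch and Brown, the case of domains of a question asked by Brown in 2007. No assumption is made on the characteristic, the global dimension or the coradical. The proof uses tensor products to transfer information from the generic fiber of the Hopf algebra to all of its finite-dimensional modules. In characteristic zero, we also prove that the tensor product of two generic irreducible modules is completely reducible. As an application, every such Hopf domain has finite integral order, and some power of its antipode is inner. An example shows that the main theorem fails over the real numbers.
\end{abstract}

\maketitle

\section*{Introduction}

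Many Hopf algebras of representation theory satisfy a polynomial identity (are PI, for short). Examples include enveloping algebras of finite-dimensional restricted Lie algebras, quantum groups at roots of unity, and group algebras of finitely generated abelian-by-finite groups; see \cite{BG02}. Each of these is a finitely generated module over its center, so its representations can be studied through a family of finite-dimensional fiber algebras. A general affine noetherian PI algebra need not have this property. Hopf algebras are much more rigid: for instance, Wu and Zhang \cite{WZ} proved that affine noetherian PI Hopf algebras are Auslander-Gorenstein and Cohen-Macaulay. Brown asked the following.

\begin{que}[{\cite[Question C(i)]{Br}; see also \cite[Question 1.5]{Go}}]\label{que-brown}
Is a noetherian PI Hopf algebra a finitely generated module over its center?
\end{que}

The answer is positive for affine Hopf algebras of finite global dimension, by results of Stafford-Zhang \cite{SZ} and Brown-Goodearl \cite{BG97}; see \cite[Theorem 20]{AB}. It is negative in general, even for prime affine Hopf algebras. Counterexamples come from Lie superalgebras such as $\mathfrak{gl}(1|1)$; see Gelaki-Letzter \cite{GL} and Andruskiewitsch-Brown \cite{AB}. These counterexamples have zero divisors, which leaves the following case.

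\begin{que}[\cite{AB}]\label{que-AB}
Let $H$ be an affine noetherian PI Hopf algebra which is a domain. Is $H$ a finitely generated module over its center?
\end{que}

As pointed out in \cite{AB}, this cannot be reduced to the case of finite global dimension. Indeed, PI Hopf domains of infinite global dimension exist already in Gelfand-Kirillov dimension two \cite{GZ}.

Our approach has some resemblance to the work of Huang-Qi-Wu-Zhu \cite{HQWZ}. They consider a Hopf algebra which is finite over a central Hopf subalgebra. Its fiber algebras are then parametrized by a group and are related to one another by tensor products. They show that the homological integral is determined by the identity fiber, and that unimodularity can be tested on any single fiber. Here too one fiber governs the whole Hopf algebra, namely the \emph{generic} fiber. For a domain, this fiber is a division algebra. A large central Hopf subalgebra need not exist in our setting, as the group algebra of the Klein bottle group shows, so the group has to be recovered from the tensor products.

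Our main result answers Question \ref{que-AB}.

\begin{theorem}\label{thm-main}
Let $H$ be an affine noetherian PI Hopf algebra over an algebraically closed field of arbitrary characteristic. If $H$ is a domain, then $H$ is a finitely generated module over its center.
\end{theorem}

\begin{remark}
By the counterexamples mentioned above, ``domain'' cannot be weakened to ``prime''. The assumption on the field cannot be removed either; see Example \ref{eg-real}.
\end{remark}

Our second result is a step in the proof. Generic tensor products were studied by De Concini-Procesi-Reshetikhin-Rosso \cite{DPRR} in the presence of a large central Hopf subalgebra. The terms below are defined in \S\ref{sec-prelim}.

\begin{theorem}\label{thm-ss}
Let $H$ be a Hopf domain as in Theorem \ref{thm-main}, over a field of characteristic zero. If $g$ and $h$ are independent generic points of its center, then the tensor product $V_g\otimes V_h$ of the corresponding irreducible modules is completely reducible.
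\end{theorem}

Brown and Zhang proved that an affine noetherian Hopf algebra which is finite over its center has finite integral order in the sense of Lu-Wu-Zhang \cite{LWZ}, and that some power of its antipode is inner; see \cite[Theorem 2.3 (b)]{BZ10} and \cite[\S 6.2]{BZ08}. So Theorem \ref{thm-main} has the following consequence, which answers \cite[Question I]{Br} for domains.

\begin{corollary}
Let $H$ be a Hopf domain as in Theorem \ref{thm-main}. Then $H$ has finite integral order, and some positive even power of its antipode is inner.
\end{corollary}

The main tool is Proposition \ref{prop-JB}, a birational analogue of the Jacobson-Bourbaki correspondence (compare \cite{Sw}). In its simplest form it says that a canonical family of nonzero submodules of the spaces $\Hom(V_g,V_h)$, if closed under composition, consists of the whole spaces. Each possible obstruction to Theorem \ref{thm-main} produces a proper family of this kind. To construct the families we use two ideas from elsewhere: the weight filtration of Haiden-Katzarkov-Kontsevich-Pandit \cite{HKKP}, and Hrushovski's group configuration theorem \cite{Pi}. We do not assume that $H\otimes H$ is a domain. Tensor products of division algebras over an algebraically closed field can have zero divisors \cite{RS}.

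Section \ref{sec-prelim} contains preliminaries, and \S\ref{sec-families} treats families closed under composition. Theorem \ref{thm-ss} is proved in \S\ref{sec-ss}. In \S\ref{sec-group} we attach an algebraic group to $H$ and deduce a finiteness property of tensor products. Theorem \ref{thm-main} is proved in \S\ref{sec-proof}.

\section{Preliminaries}\label{sec-prelim}

In this section we fix notation and establish the basic properties of generic tensor products.

\subsection{Notation and conventions}
Except in Example \ref{eg-real}, $\kk$ is an algebraically closed field and $H$ is an affine noetherian PI Hopf domain over $\kk$. Its antipode $S$ is bijective \cite{Sk}. For a field extension $K/\kk$, put $H_K=H\otimes_\kk K$. The duals $X^*$ and ${}^*X$ of a finite-dimensional $H_K$-module are defined by $S$ and $S^{-1}$, respectively. For spaces of $H_K$-linear maps we have
\begin{equation}\label{eq-adj}
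\begin{gathered}
\Hom(X\otimes Y,W)\cong\Hom(X,W\otimes Y^*)\cong\Hom(Y,{}^*X\otimes W),\\
\Hom(W,X\otimes Y)\cong\Hom(X^*\otimes W,Y).
\end{gathered}
\end{equation}

We use the following facts on PI algebras.
\begin{itemize}
\item[(P1)] Inverting the nonzero central elements of a prime PI algebra gives a central simple algebra. If the algebra is affine, the center of this localization is a finitely generated field \cite[Chapter 13]{MR}.
\item[(P2)] An affine noetherian PI algebra remains noetherian after any extension of the base field \cite[\S 4]{ASZ}, and it is residually finite-dimensional \cite{An}.
\item[(P3)] An affine PI algebra which is integral over its center is a finitely generated module over its center \cite[\S 13.8]{MR}.
\end{itemize}
Let $C$ be the center of $H$, let $Z=\Frac C$, and let $Q=H\otimes_CZ$. Then $Q$ is a central division algebra over $Z$. We write $n$ for its degree and $d$ for the transcendence degree of $Z/\kk$.

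Fix an algebraically closed field $\Omega\supseteq\kk$ with $|\Omega|>|\kk|^{\aleph_0}$, and put $\mathcal G=\Aut(\Omega/\kk)$. A \emph{generic point}, or simply a \emph{point}, is a $\kk$-embedding $g\colon Z\to\Omega$. Put $\kk(g)=g(Z)$. Points are \emph{independent} if their fields are algebraically independent over $\kk$. A point is \emph{generic over} a subfield $K$ if its field is algebraically independent from $K$. Since $\kk$ is algebraically closed, $\mathcal G$ is transitive on independent $m$-tuples of points for each $m$.

Let $V_g$ be the simple module of the fiber algebra $Q\otimes_{Z,g}\Omega\cong M_n(\Omega)$. It is a simple $H_\Omega$-module, and it has a form over the separable closure of $\kk(g)$. Each $\sigma\in\mathcal G$ gives a semilinear isomorphism $V_g\to V_{\sigma g}$, unique up to a scalar.

\subsection{Tensor products of generic modules}
A finite-dimensional $H_\Omega$-module $X$ is \emph{generic} if all nonzero elements of $C$ act invertibly on it. Such a module is the direct sum of its generalized eigenspaces $X^y$ for $Z$, indexed by points $y$. We call them its \emph{components}. All composition factors of $X^y$ are isomorphic to $V_y$. Hence every composition factor of $X$ occurs both as a submodule and as a quotient. Note that $V_g^*\cong V_{g\circ S}$ and $\kk(g\circ S)=\kk(g)$.

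\begin{lemma}\label{lem-translate}
Let $\kk\subseteq K\subseteq\Omega$, let $X$ be a finite-dimensional $H_K$-module, and let $g$ be generic over $K$. Then every composition factor of $X\otimes_KV_g$ or of $V_g\otimes_KX$ is of the form $V_y$ with $y$ generic over $K$.
\end{lemma}

\begin{proof}
Put $Q_K=Q\otimes_Z\Frac(Z\otimes_\kk K)$. This algebra acts on $V_g$. The module $X\otimes_KH_K$ is free under the diagonal action, so every nonzero $c\in C\otimes_\kk K$ acts injectively on it. This action commutes with right multiplication on $H_K$. Hence $c$ acts injectively, and therefore bijectively, on the right $Q_K$-module $X\otimes_KQ_K$, which has finite length. So $c$ acts bijectively on $(X\otimes_KQ_K)\otimes_{Q_K}V_g=X\otimes_KV_g$. Thus the character of $C\otimes_\kk K$ on each composition factor is injective. The other case is symmetric.
\end{proof}

A triple of points $(g,h;y)$ is a \emph{triangle} if $g,h$ are independent and $V_y$ is a composition factor of $V_g\otimes V_h$. A \emph{tetrahedron} consists of four triangles
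\begin{equation}\label{eq-tetra}
(g,h;u),\quad(u,l;y),\quad(h,l;v),\quad(g,v;y)
\end{equation}
with $g,h,l$ independent.

\begin{lemma}\label{lem-triangles}
\begin{itemize}
\item[(a)] Any two points of a triangle are independent, and the third is algebraic over them. There are finitely many $\mathcal G$-orbits of triangles.
\item[(b)] Let $g,h$ be independent. Then $V_y$ occurs in $V_h\otimes V_g^*$ if and only if $(y,g;h)$ is a triangle. It occurs in ${}^*V_g\otimes V_h$ if and only if $(g,y;h)$ is a triangle.
\item[(c)] Let $g,h,l$ be independent. The first two triangles of \eqref{eq-tetra} can always be completed to a tetrahedron, and so can the last two.
\item[(d)] Let $(g,h;y)$ and $(g',h;y')$ be triangles with $g,g',h$ independent. Then there is a point $w$ such that $(w,g;g')$, $(g',h;y')$, $(g,h;y)$, $(w,y;y')$ form a tetrahedron.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The module $V_g\otimes V_h$ is defined over $\overline{\kk(g,h)}$, so $y$ is algebraic over $g,h$. By Lemma \ref{lem-translate}, $y$ is independent from $g$ and from $h$. Now compare transcendence degrees. Finiteness holds because all independent pairs are conjugate.

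(b) and (c) follow from \eqref{eq-adj} and from associativity of the tensor product, together with Lemma \ref{lem-translate}.

(d) By \eqref{eq-adj}, $V_h$ is a quotient of $V_g^*\otimes V_y$. So $V_{y'}$ occurs in $V_{g'}\otimes V_g^*\otimes V_y$, and hence in $V_w\otimes V_y$ for some composition factor $V_w$ of $V_{g'}\otimes V_g^*$. By (b), $(w,g;g')$ is a triangle. By (a), the points $w,g,h$ are independent.
\end{proof}

For independent $g,h$, consider the $H_\Omega$-module
$$E_{g,h}=\Hom_\Omega(V_g,V_h)=V_h\otimes V_g^*.$$
Its components $E^y_{g,h}$ are indexed by the triangles $(y,g;h)$. Being generalized eigenspaces, they are defined over the separable closure of $\kk(g,h)$. Evaluation and composition are $H_\Omega$-linear. Therefore $UV_g=V_h$ for every nonzero submodule $U\subseteq E_{g,h}$. Moreover, for independent $g,h,l$,
\begin{equation}\label{eq-comp}
E^{y_1}_{h,l}\,E^{y_2}_{g,h}\subseteq\sum_yE^y_{g,l},
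\end{equation}
where $y$ runs over the points for which $(y_1,y_2;y)$, $(y,g;l)$, $(y_2,g;h)$, $(y_1,h;l)$ form a tetrahedron.

\subsection{The group configuration theorem}
We need the following theorem of Hrushovski \cite[Chapter 5, Theorem 4.5]{Pi}. It is stated here for algebraically closed fields, in which definable groups are algebraic groups \cite[\S 7.4]{Ma}.

\begin{theorem}\label{thm-config}
Assume that $\kk$ is uncountable. Let $K_{ij}\subseteq\Omega$, $0\le i<j\le3$, be finitely generated extensions of $\kk$ of transcendence degree $d$. Suppose that for $i<j<m$ each of $K_{ij},K_{jm},K_{im}$ is algebraic over the compositum of the other two, and that every other triple of these fields is algebraically independent. Then there are a connected algebraic group $G$ over $\kk$ of dimension $d$ and elements $a_{ij}\in G(\Omega)$ such that $\overline{\kk(a_{ij})}=\overline{K_{ij}}$ and $a_{ij}a_{jm}=a_{im}$.
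\end{theorem}

By Lemma \ref{lem-triangles} (a), this applies to the points $g,h,l,u,v,y$ of a tetrahedron, with the respective indices $01,12,23,02,13,03$.

\section{Multiplicative families over a division algebra}\label{sec-families}

In this section, $Q$ may be any finite-dimensional central division algebra over a finitely generated extension $Z$ of $\kk$. Let $Z'/Z$ be a finite Galois extension with group $\Gamma$, and put $Q'=Q\otimes_ZZ'$. We consider points $g\colon Z'\to\Omega$ of $Z'$. The algebra $Q'$ acts on the space $V_g$, which depends only on $g|_Z$.

\begin{lemma}\label{lem-bound}
Every finite-dimensional $\Gamma$-stable $\kk$-subalgebra $B$ of $Q'$ is semisimple, and $\dim_\kk B\le|\Gamma|$.
\end{lemma}

\begin{proof}
Let $I$ be a nonzero $\Gamma$-stable left ideal of $B$. By Galois descent, $Z'I=D\otimes_ZZ'$ for a nonzero $Z$-subspace $D\subseteq Q$ closed under multiplication. As $Q$ is a division algebra, $1\in D$. So $I$ is not nilpotent. In particular, the radical of $B$ is zero. Now $I=Be$ for an idempotent $e$, and $1\in Z'Be$ forces $e=1$. Thus $B$ is a simple module over the skew group algebra $B\#\Gamma$. By Burnside's theorem, $(\dim B)^2\le|\Gamma|\dim B$.
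\end{proof}

\begin{definition}
A \emph{multiplicative family} for $(Q,Z')$ consists of subspaces $U_{g,h}\subseteq\Hom_\Omega(V_g,V_h)$, one for each independent pair of points of $Z'$, such that:
\begin{itemize}
\item[(F1)] the family is compatible with $\mathcal G$, each $U_{g,h}$ is defined over the separable closure of $\kk(g,h)$, and $U_{g\gamma,h\gamma}=U_{g,h}$ for $\gamma\in\Gamma$;
\item[(F2)] $U_{g,h}V_g=V_h$;
\item[(F3)] $U_{h,l}U_{g,h}\subseteq U_{g,l}$ whenever $g,h,l$ are independent.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop-JB}
For every multiplicative family there is a finite-dimensional $\Gamma$-stable $\kk$-subalgebra $B\subseteq Q'$ such that $U_{g,h}$ is the space of all $\Omega$-linear maps $V_g\to V_h$ commuting with $B$. In particular, if $Z'=Z$, then $U_{g,h}=\Hom_\Omega(V_g,V_h)$.
\end{proposition}

\begin{proof}
Put
$$I_h=\sum_lU_{l,h}U_{h,l}\subseteq\End_\Omega(V_h)=Q\otimes_{Z,h}\Omega,$$
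where $l$ runs over the points independent from $h$. By (F1), $I_h$ is the sum of all $\Aut(\Omega/h(Z))$-conjugates of a subspace defined over a separable extension of $h(Z)$. Hence $I_h=D\otimes_{Z,h}\Omega$ for a $Z$-subspace $D\subseteq Q$, which does not depend on $h$. By (F2), $D\ne0$.

Finitely many points $l$ suffice to span $I_h$. If $g$ is generic over $h$ and these points, then (F3), applied twice, gives
\begin{equation}\label{eq-bimod}
I_hU_{g,h}\subseteq U_{g,h},\qquad U_{h,g}I_h\subseteq U_{h,g}.
\end{equation}
By conjugation, \eqref{eq-bimod} holds for all independent $g,h$. So $D$ is closed under multiplication, and is therefore a division subalgebra of $Q$ containing $Z$. Consequently $I_h$ is a finite product of matrix algebras over commutative local artinian rings. By \eqref{eq-bimod}, $J=U_{g,h}U_{h,g}$ is an ideal of $I_h$, and $JV_h=V_h$ by (F2). Since $V_h$ is faithful, $J$ is not nilpotent in any factor of $I_h$. Hence $J=I_h$, and we can write
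$$1=\sum_iu_iv_i,\qquad u_i\in U_{g,h},\quad v_i\in U_{h,g}.$$

Let $A$ be the centralizer of $D$ in $Q$, and put $A_g=A\otimes_{Z,g}\Omega$. By the double centralizer theorem, $A_g$ and $I_g$ are the centralizers of each other in $\End_\Omega(V_g)$. For $a\in A_g$, put $\varphi_{g,h}(a)=\sum_iu_iav_i$. As $v_iU_{g,h}\subseteq I_g$, we have
\begin{equation}\label{eq-phi}
\varphi_{g,h}(a)\,u=ua\qquad\text{for all }u\in U_{g,h}.
\end{equation}
By (F2), this equation determines $\varphi_{g,h}(a)$. It follows from \eqref{eq-bimod} and \eqref{eq-phi} that $\varphi_{g,h}$ is an algebra isomorphism $A_g\to A_h$ with inverse $\varphi_{h,g}$. By (F1) it is defined over $\kk(g,h)$. By (F2) and (F3), $\varphi_{h,l}\varphi_{g,h}=\varphi_{g,l}$ for independent $g,h,l$.

Choose a variety $Y$ with function field $Z'$ and a $Z$-basis of $A$. Then $\varphi$ is an invertible matrix of rational functions on $Y\times Y$. In the last identity, specialize the variable $g$ to a sufficiently general closed point of $Y$. This gives an invertible matrix $\psi$ over $Z'$ with $\varphi_{h,l}=l(\psi)h(\psi)^{-1}$. Let $B$ consist of the elements of $A\otimes_ZZ'$ whose images in $A_g$ and $A_h$ correspond under $\varphi_{g,h}$. It is a $\Gamma$-stable $\kk$-subalgebra. Since $\kk(g)\cap\kk(h)=\kk$, it is the $\kk$-span of the columns of $\psi$. So $B$ is finite-dimensional and spans $A_g$ over $\Omega$.

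By \eqref{eq-phi}, the elements of $U_{g,h}$ commute with $B$. Conversely, let $f\colon V_g\to V_h$ commute with $B$. Then $v_if$ centralizes $A_g$, so $v_if\in I_g$. Hence $f=\sum_iu_i(v_if)\in U_{g,h}$ by \eqref{eq-bimod}. The last assertion follows from Lemma \ref{lem-bound}.
\end{proof}

\section{Complete reducibility of generic tensor products}\label{sec-ss}

In this section $\kk$ has characteristic zero. We construct a multiplicative family from a canonical filtration, and deduce Theorem \ref{thm-ss}.

\subsection{Weight filtrations}
Let $T$ be a finite-dimensional $\Omega$-space. A \emph{graded $T$-space} is a finite-dimensional $\mathbb Q$-graded space $M=\bigoplus_tM_t$ with a linear map from $T$ to its endomorphisms of degree one. Put $\deg M=\sum_tt\dim M_t$. We call $M$ \emph{balanced} if $\deg M=0$ and $\deg N\ge0$ for every $T$-stable graded subspace $N$. This is semistability of a quiver representation in the sense of King \cite{Ki}. It is insensitive to extension of algebraically closed fields. An element $x\in T$ acts on a tensor product by $x\otimes1+1\otimes x$. The argument for tensor products below is standard; compare \cite{AG}.

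\begin{lemma}\label{lem-balanced}
Duals, extensions and tensor products of balanced spaces are balanced.
\end{lemma}

\begin{proof}
The first two assertions follow from additivity of $\deg$. For the third, we may work over $\mathbb C$. By passing to Jordan-H\"older factors, we may assume that both spaces are stable. Let $x_1,\dots,x_r$ be a basis of $T$. By \cite[Proposition 6.5]{Ki}, a stable space has a Hermitian metric for which the $M_t$ are orthogonal and $\sum_i[x_i,x_i^*]$ acts on $M_t$ as the scalar $t$. The tensor product of two such metrics has the same property. If $\pi$ is the orthogonal projection onto a $T$-stable graded subspace $N$ of the tensor product, then
$$\deg N=\sum_i\operatorname{tr}\bigl(\pi[x_i,x_i^*]\bigr)=\sum_i\|\pi x_i(1-\pi)\|^2\ge0,$$
with equality when $N$ is the whole space.
\end{proof}

Let $(O,\mathfrak m)$ be a commutative noetherian local $\Omega$-algebra with residue field $\Omega$, and let $M$ be an $O$-module of finite length. A finite decreasing $\mathbb Q$-filtration $F^\bullet M$ is \emph{admissible} if $\mathfrak mF^tM\subseteq F^{t+1}M$ for all $t$. Then $\gr M$ is a graded $\mathfrak m/\mathfrak m^2$-space. If it is balanced, we call $F^\bullet M$ a \emph{weight filtration}. This is a case of the filtration introduced in \cite{HKKP}; we prove the facts that we need.

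\begin{lemma}\label{lem-weight}
Every $O$-module of finite length has a unique weight filtration, and homomorphisms preserve weight filtrations.
\end{lemma}

\begin{proof}
A filtration is given by a complete flag and weights $t_1\ge\dots\ge t_m$. For a fixed flag, admissibility is a system of inequalities of the form $t_i\ge t_j+1$. There are finitely many such systems, and the $\mathfrak m$-adic filtration is admissible. So $\sum_it_i^2$ attains a minimum on admissible filtrations, at a rational point. Take a minimizing filtration. Shifting all weights shows that $\deg\gr M=0$. Let $N\subseteq\gr M$ be a stable graded subspace. Refine the filtration by the preimages of the $N_t$, and raise the weights of $N$ by a small $\varepsilon>0$. The result is admissible, and $\sum_it_i^2$ changes by $2\varepsilon\deg N+\varepsilon^2\dim N$. Hence $\deg N\ge0$.

Let $f\colon M\to M'$ be a nonzero homomorphism of modules with weight filtrations. Take $s$ maximal such that $f(F^tM)\subseteq F^{t+s}M'$ for all $t$. Then $f$ induces a nonzero map $\gr M\to\gr M'$ of degree $s$, say of rank $r$. Its coimage has degree at most $0$, and its image has degree at least $0$. The second degree minus the first is $sr$. So $s\ge0$. Taking $f$ to be the identity gives uniqueness.
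\end{proof}

\subsection{Proof of Theorem \ref{thm-ss}}
For a point $y$, let $O_y$ be the completion of $Z\otimes_\kk\Omega$ at the maximal ideal generated by the elements $z-y(z)$, $z\in Z$. Its cotangent space $T_y$ is obtained from the module of differentials of $Z/\kk$ by extension of scalars along $y$. We filter a generic module $X$ by the weight filtrations of the $O_y$-modules $X^y$. By Lemma \ref{lem-weight}, the $F^tX$ are $H_\Omega$-submodules, and they are preserved by homomorphisms.

The set of weights of $V_g\otimes V_h$ is the same for all independent $g,h$. It is symmetric about $0$, by Lemma \ref{lem-balanced} and the isomorphism $(V_g\otimes V_h)^*\cong V_h^*\otimes V_g^*$. Let $w$ be its largest element.

\begin{lemma}\label{lem-estimate}
Let $y_1,y_2$ be independent, and let $X_i$ be a generic module with the single component $y_i$. Then $F^aX_1\otimes F^bX_2\subseteq F^{a+b-w}(X_1\otimes X_2)$ for all $a,b$.
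\end{lemma}

\begin{proof}
As $Q\otimes_ZO_{y_i}\cong M_n(O_{y_i})$, we have $X_i\cong M_i^{\oplus n}$ for an $O_{y_i}$-module $M_i$, compatibly with weight filtrations. Put $O=O_{y_1}\widehat\otimes\,O_{y_2}$, and give $M=M_1\otimes M_2$ the tensor product filtration. Since $y_1,y_2$ are independent, $O$ contains $\Frac(Z\otimes_\kk Z)$. By Hensel's lemma it contains an algebraic closure $K$ of this field. Let $V$ be the simple module of
$$(Q\otimes_\kk Q)\otimes_{Z\otimes Z}K\cong M_{n^2}(K).$$
By Morita equivalence, $X_1\otimes X_2\cong V\otimes_KM$, naturally in $M_1$ and $M_2$. Here $H$ acts on $V$ through the coproduct. The $H_K$-module $V$ is a tensor product of two simple modules at independent points, so its weights are at least $-w$.

Give $V\otimes_KM$ the tensor product filtration. Its term of index $a+b-w$ contains $V\otimes_K(F^aM_1\otimes F^bM_2)$. It remains to show that this is the weight filtration.

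Let $V^y$ be a component of $V$, where $y\colon Z\to K$. Let $\bar y$ be the composite of $y$ with the residue map $K\to\Omega$. For $z\in Z$, the element $z-\bar y(z)$ acts on $V^y\otimes_KM$ as
$$\bigl(z-y(z)\bigr)\otimes1+1\otimes\bigl(y(z)-\bar y(z)\bigr),$$
and $y(z)-\bar y(z)$ lies in the maximal ideal of $O$. So the filtration is admissible. The associated graded $T_{\bar y}$-space is
$$(\gr V^y\otimes_K\Omega)\otimes\gr M_1\otimes\gr M_2,$$
where $T_{\bar y}$ acts on the last two factors through the differential $T_{\bar y}\to T_{y_1}\oplus T_{y_2}$ of $y$. Both components of this differential are isomorphisms, by Lemma \ref{lem-triangles} (a) and the assumption on the characteristic. So all three factors are balanced, and Lemma \ref{lem-balanced} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ss}]
Put $U_{g,h}=F^wE_{g,h}$. This is a nonzero submodule, so (F2) holds. Condition (F1), with $Z'=Z$, follows from the uniqueness of weight filtrations. If $g,h,l$ are independent, then the points occurring in $E_{h,l}$ are independent from those occurring in $E_{g,h}$, by Lemma \ref{lem-translate}. Lemma \ref{lem-estimate} gives
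$$U_{h,l}\otimes U_{g,h}\subseteq F^w(E_{h,l}\otimes E_{g,h}).$$
Composition is a module homomorphism, so (F3) holds. By Proposition \ref{prop-JB}, $F^wE_{g,h}=E_{g,h}$. As $F^{w+1}E_{g,h}=0$, each component $E^y_{g,h}$ is a module over the matrix algebra $Q\otimes_{Z,y}\Omega$. Thus $V_h\otimes V_{g\circ S}$ is completely reducible. All independent pairs are conjugate, so the theorem follows.
\end{proof}

\section{The algebraic group of a PI Hopf domain}\label{sec-group}

In this section $\kk$ is uncountable, of arbitrary characteristic. We describe the triangles in terms of an algebraic group, and use the description to prove the following.

\begin{theorem}\label{thm-finite}
There is a $\mathcal G$-invariant equivalence relation $\approx$ on points, with finite classes, which has the following property. If $(g,h;y)$ and $(g,h;y')$ are triangles and $y'$ is algebraic over $y$, then $y\approx y'$.
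\end{theorem}

\subsection{Coordinates}
A \emph{coordinate} of a point $g$ is an element $a\in G(\Omega)$, for some connected algebraic $\kk$-group $G$ of dimension $d$, such that $\overline{\kk(a)}=\overline{\kk(g)}$. In particular, $a$ is a generic element of $G$. Two coordinates $a\in G(\Omega)$ and $a'\in G'(\Omega)$ of $g$ are \emph{equivalent} if the locus of $(a,a')$ over $\kk$ is a coset of a closed subgroup of $G\times G'$. This subgroup then maps to both factors by isogenies. The relation is transitive, because the locus of $(a,a',a'')$ is a component of the fiber product of two such cosets.

A \emph{chart} of a triangle $(g,h;y)$ is a pair $a,b\in G(\Omega)$ such that $a,b,ab$ are coordinates of $g,h,y$. Charts exist by Theorem \ref{thm-config}. The first step of the next proof is a well-known stabilizer argument; compare \cite{Zi}.

\begin{lemma}\label{lem-coord}
All coordinates of a given point which come from charts of triangles are equivalent.
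\end{lemma}

\begin{proof}
First take two charts $(a,b)$ and $(a',b')$ of the same triangle. Let $X,Y,W\subseteq G\times G'$ be the loci of $(a,a')$, $(b,b')$ and $(ab,a'b')$. They are irreducible of dimension $d$, and $XY\subseteq W$. So $xY=W=Xy$ for all $x\in X$ and $y\in Y$. For $x_0\in X(\kk)$, the set $x_0^{-1}X$ lies in the left stabilizer of $Y$, which has dimension at most $d$. Hence $X$ is a coset, and so are $Y$ and $W$. Thus each triangle determines a class of coordinates at each of its three points.

Now consider triangles $(g,h;u)$ and $(u,l;y)$. Moving the second by an automorphism which fixes $\overline{\kk(u)}$ does not change its class at $u$. So we may assume that $g,h,l$ are independent. By Lemma \ref{lem-triangles} (c) and Theorem \ref{thm-config}, the two triangles then have charts with a common coordinate at $u$. The same holds for $(g,h;u)$ and $(l,u;y)$. Since $u$ occurs in each of the three positions in some triangle, the lemma follows.
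\end{proof}

\subsection{Frames}

\begin{proposition}\label{prop-frames}
There exist a connected algebraic group $G$, a finite group $\Lambda\subseteq\Aut G$, a finitely generated $\Lambda$-stable subgroup $\Theta\subseteq G(\kk)$ with $\Ad\Theta\subseteq\Lambda$, and a $\mathcal G$-orbit of pairs $(g,a)$, with $a\in G(\Omega)$ a coordinate of $g$, having the following properties. Let $\Fr_0(g)$ be the finite set of all $a$ paired with $g$, and put $\Fr(g)=\Theta\Fr_0(g)$.
\begin{itemize}
\item[(a)] $\Fr(g)$ is a single orbit of the group $\mathcal A=\{x\mapsto f\eta(x)\mid f\in\Theta,\ \eta\in\Lambda\}$.
\item[(b)] For every triangle $(g,h;y)$ there are $a\in\Fr(g)$ and $b\in\Fr(h)$ with $ab\in\Fr(y)$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: affine maps.} For a connected algebraic group $G$, let $\bar G$ be the quotient of $G(\Omega)$ by the torsion subgroup of the center of $G(\kk)$. Call the images of elements of $G(\kk)$ \emph{constants}. An isogeny $G_1\to G$ induces an isomorphism $\bar G_1\to\bar G$. Take for $G$ the group of some chart. Let $\mathcal I$ be the group of automorphisms of $\bar G$ induced by diagrams of isogenies $G\leftarrow G_1\to G$. It contains $\Ad f$ for every constant $f$. An \emph{affine map} is a map $x\mapsto f\eta(x)$ with $f$ constant and $\eta\in\mathcal I$. The images in $\bar G$ of equivalent coordinates differ by an affine map.

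Two affine maps which agree at one generic element are equal. Indeed, they agree on a coset of a subgroup, and this coset contains all generic elements by conjugation. More generally, if an equation
$$\alpha_1(x_1)\cdots\alpha_m(x_m)=\alpha'_1(x_1)\cdots\alpha'_m(x_m)$$
with affine maps $\alpha_i,\alpha_i'$ holds for one tuple of independent generic elements, then it holds identically. For $\alpha'_1(x_1)^{-1}\alpha_1(x_1)$ is algebraic both over $x_1$ and over $x_2,\dots,x_m$. It is therefore constant, and we can use induction on $m$.

\emph{Step 2: symbols.} Choose a pair $(g,a)$, where $a\in\bar G$ is the image of a coordinate of $g$ coming from a chart. Call the pairs in its $\mathcal G$-orbit \emph{marked points}. The markings of each point form one orbit of a finite group $P$ of affine maps. For $\pi\in P$, write
$$\pi(x)=f_\pi r_\pi(x)=\ell_\pi(x)f_\pi,\qquad r_\pi,\ell_\pi\in\mathcal I.$$
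Let a triangle $(g,h;y)$ have markings $a,b,c$. By Lemma \ref{lem-coord} and Step 1,
$$c=\theta(a)\,f\,\eta(b)$$
for a unique triple $(\theta,f,\eta)$ with $\theta,\eta\in\mathcal I$ and $f$ constant. We call this triple the \emph{symbol} of the marked triangle. There are finitely many symbols. Let $\Lambda_\ell$ and $\Lambda$ be the sets of their first and last entries, respectively.

Mark all points of a tetrahedron, and let $(\theta_i,f_i,\eta_i)$, $1\le i\le4$, be the symbols of the triangles \eqref{eq-tetra}. Comparing the two expressions for the marking of $y$ gives
\begin{equation}\label{eq-linear}
\theta_4=\theta_2\theta_1,\qquad\eta_2=\eta_4\eta_3.
\end{equation}
All marked points are conjugate. So, by Lemma \ref{lem-triangles} (c), any two symbols occur as the first two, and also as the last two, of some tetrahedron. Hence $\Lambda_\ell$ and $\Lambda$ are finite groups.

We claim that
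\begin{equation}\label{eq-monodromy}
\Lambda=\{r_\pi\mid\pi\in P\},\qquad\Lambda_\ell=\{\ell_\pi\mid\pi\in P\}.
\end{equation}
Changing the markings of a triangle multiplies $\eta$ on either side by elements $r_\pi$. So the condition $\eta\in\{r_\pi\}$ does not depend on the markings. Let $U_{g,h}$ be the sum of the $E^y_{g,h}$ for which $(y,g;h)$ satisfies this condition. It is nonzero because $1\in\Lambda$. By \eqref{eq-comp} and \eqref{eq-linear}, it is a multiplicative family with $Z'=Z$. Proposition \ref{prop-JB} shows that every triangle satisfies the condition. This proves the first equality. The second follows in the same way, using $H^{\mathrm{cop}}$.

\emph{Step 3: normalization.} By \eqref{eq-monodromy}, we can change the first two markings of a triangle so that its symbol is $(1,f,1)$. Replace every marking $a$ of every point by $af$. Step 2 applies to the new markings, and now $(1,1,1)$ is a symbol.

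Let $(\theta,f,\eta)$ be any symbol. Apply Lemma \ref{lem-triangles} (d) to marked triangles $(g,h;y)$ and $(g',h;y')$ with symbols $(1,1,1)$ and $(\theta,f,\eta)$, and with the same marking of $h$. Let $e,a,b$ be markings of $w,g,h$, the last two being the given ones. The two expressions for the marking of $y'$ give
$$\theta\bigl(\theta_1(e)f_1\eta_1(a)\bigr)\,f\,\eta(b)=\theta_2(e)f_2\eta_2(ab)$$
for suitable symbols $(\theta_i,f_i,\eta_i)$. This holds identically by Step 1. Setting variables equal to $1$ gives $f_2=\theta(f_1)f$, $\eta_2=\eta$ and $\theta\eta_1=(\Ad f)\eta$. Therefore $\theta^{-1}\Ad f\in\Lambda$.

For $\pi\in P$, the triple $(1,f_\pi,r_\pi)$ is a symbol. So $\Ad f_\pi\in\Lambda$, and $\ell_\pi=(\Ad f_\pi)r_\pi\in\Lambda$. By \eqref{eq-monodromy}, $\Lambda_\ell\subseteq\Lambda$. Thus $\theta$, $\eta$ and $\Ad f$ lie in $\Lambda$ for every symbol.

\emph{Step 4: lifting.} A connected closed $\kk$-subgroup of a power of $G$ is determined by its image in the corresponding power of $\bar G$. Indeed, if two have the same image, then a generic element of either lies in a $\kk$-rational coset of the other. Now $\{(\eta(x))_{\eta\in\Lambda}\mid x\in\bar G\}$ is the image of a connected subgroup of $G^\Lambda$ isogenous to $G$, obtained from the fiber product of the diagrams defining the $\eta$. By uniqueness, this subgroup is stable under the action of $\Lambda$ which permutes the factors. Replace $G$ by it. Then $\bar G$ is unchanged, and $\Lambda$ acts by automorphisms of $G$. The same uniqueness, applied to graphs, shows that $\Aut G$ acts faithfully on $\bar G$.

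Lift one marking to $G(\Omega)$, and take the $\mathcal G$-orbit of the resulting pair. The relations $a'=f\eta(a)$ between two markings of a point, and $c=\theta(a)f\eta(b)$ for marked triangles, now hold in $G(\Omega)$. They involve finitely many elements $f\in G(\kk)$, all with $\Ad f\in\Lambda$. Let $\Theta$ be generated by their $\Lambda$-orbits. Then (a) follows from \eqref{eq-monodromy}, and (b) follows from $c=\theta(a)\cdot f\eta(b)$.
\end{proof}

We call the elements of $\Fr(g)$ \emph{frames}, and a pair $(a,b)$ as in (b) a \emph{framing} of the triangle. The group $\mathcal A$ acts freely on frames and contains the left and right translations by $\Theta$. If $a_i,a_i'$ are frames of independent points $g_i$, then
\begin{equation}\label{eq-unique}
a_1\cdots a_m=a'_1\cdots a'_m\quad\Longrightarrow\quad a'_1\in a_1\Theta.
\end{equation}
Indeed, $f=a_1^{-1}a_1'$ lies in $G(\kk)$ as in Step 1. Right translation by $f$ agrees with an element of $\mathcal A$ at $a_1$, and hence everywhere. So $f\in\Theta$.

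If $(a,b)$ is a framing, then so is
\begin{equation}\label{eq-reframe}
\bigl(f_1\eta(a)f_2,\ f_2^{-1}\eta(b)f_3\bigr),\qquad f_i\in\Theta,\ \eta\in\Lambda.
\end{equation}
Thus any one of the three frames can be prescribed. By \eqref{eq-unique}, every framing of the triangle has the form \eqref{eq-reframe}.

\begin{lemma}\label{lem-frame-tetra}
Given a tetrahedron \eqref{eq-tetra} and a frame of $y$, there are frames $a,b,c$ of $g,h,l$ such that $ab\in\Fr(u)$, $bc\in\Fr(v)$, and $abc$ is the given frame.
\end{lemma}

\begin{proof}
Using the first two triangles, write the given frame as $abc$ with $ab\in\Fr(u)$. Using the last two, write it as $a'b'c'$ with $b'c'\in\Fr(v)$. By \eqref{eq-unique}, $a'=af$ with $f\in\Theta$. So $bc=fb'c'\in\Fr(v)$.
\end{proof}

\subsection{Weights of triangles}
The group $\Theta$ is finitely generated and central-by-finite. By Schur's theorem its commutator subgroup is finite. So the natural map
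$$\lambda\colon\Theta\to\mathbb L:=\Theta^{\mathrm{ab}}\otimes_{\mathbb Z}\mathbb R$$
has finite kernel. For $a\in\Fr(g)$, let $\pos_g(a)$ be the average of $\lambda(f)$ over all $a_0\in\Fr_0(g)$, where $a=f\eta(a_0)$. Then
\begin{equation}\label{eq-pos}
\pos_g(f\eta(a))=\lambda(f)+\eta(\pos_g(a)).
\end{equation}
In particular, $\pos_g$ has finite fibers. The \emph{weight} of a framing $(a,b)$ of $(g,h;y)$ is
$$\pos_y(ab)-\pos_g(a)-\pos_h(b)\in\mathbb L.$$

Let $\Gamma$ be the image of $\Lambda$ in $GL(\mathbb L)$. An \emph{orientation} of a point is an orbit of its frames under the kernel of $\mathcal A\to\Gamma$. This kernel contains the left and right translations by $\Theta$. The group $\Gamma$ permutes the orientations of a point simply transitively. The group $\mathcal G$ is transitive on oriented points, because $\Fr(g)=\Theta\Fr_0(g)$. Frames are algebraic over their points. So Galois theory identifies the oriented points with the points of a Galois extension $Z'/Z$ with group $\Gamma$. Put $Q'=Q\otimes_ZZ'$.

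By \eqref{eq-reframe}, the framings of a triangle define $\Gamma$-equivariant bijections between the orientations of its three points. We say that corresponding orientations are \emph{matched}. The weight of a framing depends only on the triangle with its matched orientations, and we denote it by $\wt(g,h;y)$. It takes finitely many values. By Lemma \ref{lem-frame-tetra}, an orientation of one point of a tetrahedron extends to orientations matched by all four triangles, and then
\begin{equation}\label{eq-cocycle}
\wt(g,h;u)+\wt(u,l;y)=\wt(h,l;v)+\wt(g,v;y).
\end{equation}

For independent oriented points $g,h$, let $U_{g,h}$ be the sum of the $E^y_{g,h}$ for which $(y,g;h)$ matches the orientations of $g$ and $h$.

\begin{lemma}\label{lem-idempotents}
There are orthogonal idempotents $e_1,\dots,e_{|\Gamma|}\in Q'$ with sum $1$ such that:
\begin{itemize}
\item[(a)] $U_{g,h}=\bigoplus_i\Hom_\Omega(e_iV_g,e_iV_h)$;
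\item[(b)] each $E^y_{g,h}$ is stable under left multiplication by the $e_i$;
\item[(c)] each $e_iQ'e_i$ is a central division algebra over $Z'$.
\end{itemize}
\end{lemma}

\begin{proof}
The space $E_{g,h}$ is the direct sum of the conjugate spaces $U_{g,h\gamma}$, $\gamma\in\Gamma$. So $\dim U_{g,h}=n^2/|\Gamma|$. By \eqref{eq-comp} and Lemma \ref{lem-frame-tetra}, $U$ is a multiplicative family for $(Q,Z')$. Let $B$ be the algebra given by Proposition \ref{prop-JB}. It is semisimple. Suppose that its simple modules have dimensions $d_j$ and multiplicities $m_j$ in $V_g$. Then
$$n^2=\Bigl(\sum_jd_jm_j\Bigr)^2\le\sum_jd_j^2\sum_jm_j^2=\dim B\cdot n^2/|\Gamma|.$$
With Lemma \ref{lem-bound}, this gives $\dim B=|\Gamma|$. Applying the same argument to $H^{\mathrm{cop}}$ gives a family $U'$ and an algebra $B'\subseteq Q'$ of dimension $|\Gamma|$. Here $U'_{l,h}$ is the sum of the components $u$ of ${}^*V_l\otimes V_h=\Hom_\Omega(V_l,V_h)$ for which $(l,u;h)$ matches the orientations of $l$ and $h$.

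Let $g,h,l$ be independent. We claim that $U'_{l,h}\otimes V_g^*$ is a sum of components of ${}^*V_l\otimes V_h\otimes V_g^*$. A composition factor $V_y$ of this triple product arises from triangles $(l,u;h)$ and $(y,g;u)$. Using them, write a given frame of $h$ as a product $a_1a_2a_3$ of frames of the independent points $l,y,g$. By \eqref{eq-unique}, the orientation of $a_1$ does not depend on $u$. So $y$ alone determines whether $(l,u;h)$ matches the given orientations. This proves the claim.

Let $\pi$ be the projection of $V_h\otimes V_g^*$ onto one of its components. By the claim, the module endomorphism $1\otimes\pi$ preserves $U'_{l,h}\otimes V_g^*$. Write $\pi=\sum_jt_j\otimes s_j$ with the $s_j\in\End_\Omega(V_g^*)$ linearly independent. Then $t_jU'_{l,h}\subseteq U'_{l,h}$. For $b\in B'$ and $\xi\in U'_{l,h}$ we get $bt_j\xi=t_j\xi b=t_jb\xi$. By (F2), $t_j$ commutes with $B'$. Hence every $E^y_{g,h}$ is stable under left multiplication by $B'$.

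In particular $B'U_{g,h}\subseteq U_{g,h}$, and the same calculation shows that $B'$ commutes with $B$. So $BB'$ is a finite-dimensional $\Gamma$-stable subalgebra of $Q'$. Lemma \ref{lem-bound} forces $B=BB'=B'$. Thus $B$ is commutative, and its primitive idempotents $e_i$ satisfy (a) and (b). They are permuted transitively by $\Gamma$, since an orbit sum is an idempotent of $Q$. So $e_iQ'e_i$ has degree $n/|\Gamma|$. The index of $Q'$ is at least $n/[Z':Z]$, and (c) follows.
\end{proof}

\begin{proposition}\label{prop-constant}
All framings of all triangles have the same weight.
\end{proposition}

\begin{proof}
Let $\phi$ be a linear form on $\mathbb L$, and let $m$ be the maximum of $\phi\circ\wt$. Let $U^\phi_{g,h}$ be the sum of those $E^y_{g,h}\subseteq U_{g,h}$ for which $\phi(\wt(y,g;h))=m$. It is nonzero, because all independent pairs of oriented points are conjugate. Suppose that in \eqref{eq-comp} both factors on the left belong to $U^\phi$. Then \eqref{eq-cocycle} gives
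$$\phi(\wt(y,g;l))=2m-\phi(\wt(y_1,y_2;y))\ge m.$$
So $U^\phi$ satisfies (F3).

By Lemma \ref{lem-idempotents} (a) and (b), $U^\phi_{g,h}$ is the direct sum of the subspaces $e_iU^\phi_{g,h}$ of $\Hom_\Omega(e_iV_g,e_iV_h)$. For each $i$, these form a multiplicative family for the division algebra $e_iQ'e_i$ and the trivial extension of its center $Z'$. Proposition \ref{prop-JB} gives $U^\phi=U$. Hence $\phi\circ\wt$ is constant for every $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-finite}]
Put $y\approx y'$ if $\Fr(y)=\Fr(y')$ and $\pos_y=\pos_{y'}$. The pairs $(y',a_0)$ with $a_0\in\Fr_0(y')$ form one $\mathcal G$-orbit. So $\pos_{y'}(a_0)$ is the same for all of them, and each $a_0$ is paired with only finitely many $y'$. As $\pos_y$ has finite fibers, the classes of $\approx$ are finite.

Let $(g,h;y)$ and $(g,h;y')$ be triangles with $y'$ algebraic over $y$. Choose framings $(a,b)$ and $(a,b')$, and write $b'=f\eta(b)$. The element
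$$af\eta(a)^{-1}=ab'\,\eta(ab)^{-1}$$
is algebraic over $g$ and over $y$, so it lies in $G(\kk)$. Hence the morphism $x\mapsto xf\eta(x)^{-1}$ is constant, with value $f$. This gives $b'=bf$. So $(a,b)$ is a framing of both triangles. By Proposition \ref{prop-constant}, $\pos_y(ab)=\pos_{y'}(ab)$. By \eqref{eq-pos}, $y\approx y'$.
\end{proof}

\section{Finiteness over the center}\label{sec-proof}

In this section we pass from the generic fiber to arbitrary finite-dimensional modules. We do so by tensoring with a module in the Azumaya locus, a device which goes back to Brown-Goodearl \cite{BG97}.

\subsection{Rational modules}
Let $K/\kk$ be an algebraically closed extension. Call a finite-dimensional simple $H_K$-module \emph{rational} if it is of the form $W\otimes_\kk K$ for an $H$-module $W$.

\begin{lemma}\label{lem-rational}
Every finite-dimensional $H_K$-module is uniquely the direct sum of a submodule whose composition factors are all rational and a submodule with no rational composition factor.
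\end{lemma}

\begin{proof}
Let $W$ be a finite-dimensional simple $H$-module, and let $W'$ be a simple $H_K$-module which is not rational. By duality, it suffices to show that $\Ext^1_{H_K}(W\otimes_\kk K,W')=\Ext^1_H(W,W')$ vanishes. Let $\mathfrak n$ and $\mathfrak p$ be the annihilators of $W$ and $W'$ in $H$. The algebra $H/\mathfrak p$ spans $\End_K(W')$ over $K$. So it is prime, with center contained in $K$. By (P1), $W'$ is a module over its simple artinian quotient ring, and hence is an injective $H/\mathfrak p$-module. Since $W'$ is not rational, $H/\mathfrak p$ is infinite-dimensional. Every nonzero $H$-submodule of $W'$ is faithful over $H/\mathfrak p$, and so is infinite-dimensional over $\kk$.

Consider an extension $0\to W'\to E\to W\to0$ of $H$-modules. The submodule $\mathfrak pE$ is an image of $(\mathfrak p/\mathfrak p\mathfrak n)\otimes_\kk W$, which is finite-dimensional because $H$ is noetherian. Hence $\mathfrak pE\cap W'=0$. If $\mathfrak pE\ne0$, it is a complement to $W'$. If $\mathfrak pE=0$, the extension splits by injectivity.
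\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}
Extending $\kk$ to a larger algebraically closed field preserves the hypotheses, by (P2) and the Nullstellensatz. Formation of the center commutes with this extension, and finite generation descends. So we may assume that $\kk$ is uncountable.

Write $y\sim y'$ if $y\approx y'$ and $V_{y'}$ occurs in $W\otimes_\kk V_y$ for some finite-dimensional $H$-module $W$. By \eqref{eq-adj} and Theorem \ref{thm-finite}, this is a $\mathcal G$-invariant equivalence relation with finite classes. Fix $x\in H$ and put
$$\Phi_y(t)=\prod_{y'\sim y}\det\bigl(t-x|_{V_{y'}}\bigr)\in\Omega[t].$$
Then $\sigma(\Phi_y)=\Phi_{\sigma y}$ for $\sigma\in\mathcal G$. In characteristic zero, there is therefore a monic $\Phi\in Z[t]$ with $y(\Phi)=\Phi_y$ for all $y$. In characteristic $p$, the same holds after replacing $\Phi_y$ by its $p^r$-th power for large $r$. In that case we take $r$ so large that the coefficients of $\Phi$ are $q$-th powers in $Z$, for some power $q\ge n^2$ of $p$. By the Cayley-Hamilton theorem, $\Phi(x)=0$. In view of (P3), it suffices to show that every coefficient $z$ of $\Phi$ lies in $H$.

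Write $z=a/b$ with $a,b\in C$. We will prove that
\begin{equation}\label{eq-divide}
aX\subseteq bX\qquad\text{for every finite-dimensional $H$-module }X.
\end{equation}
Since $H/bH$ is residually finite-dimensional by (P2), this gives $a\in bH$, and hence $z\in H$.

\emph{Step 1: reduction to lattices.} Choose a point $g$, put $K=\overline{\kk(g)}$, and let $V$ be the form of $V_g$ over $K$. For a $\kk$-embedding $Z\to K$, let $(O,\mathfrak m)$ be the completion of $Z\otimes_\kk K$ at the corresponding maximal ideal. Then $O\cong K[[t_1,\dots,t_d]]$ and $Q\otimes_ZO\cong M_n(O)$. So $H_K$ acts $O$-linearly on $R=O^n$. Apply Lemma \ref{lem-rational} to the modules $V^*\otimes_KR/\mathfrak m^jR$ and pass to the limit. The rational summands give an $H_K$-stable direct summand $L$ of the free $O$-module $V^*\otimes_KR$. All composition factors of $L/\mathfrak mL$ are rational.

By Lemma \ref{lem-translate}, $V\otimes_\kk X$ is a module over $Q\otimes_\kk K$. So it is a quotient of a finite direct sum of modules $R/\mathfrak m^jR$, for various embeddings $Z\to K$. The module $X\otimes_\kk K$ is a quotient of $V^*\otimes_KV\otimes_\kk X$ and has only rational composition factors. Hence it is a sum of homomorphic images of the modules $L$. To prove \eqref{eq-divide}, it is therefore enough to show that $aL\subseteq bL$ for each $L\ne0$.

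\emph{Step 2: the points occurring in $L$.} Embed $O$ in $\Omega$ over $K$. The composite $Z\to O\to\Omega$ is a point $h$ generic over $K$, and $L_\Omega=L\otimes_O\Omega$ is a direct summand of $V_g^*\otimes V_h$. Let $V_y$ and $V_{y'}$ be composition factors of $L_\Omega$. We claim that $y\sim y'$.

By \eqref{eq-adj}, $V_h$ occurs in $V_g\otimes V_y$. So $V_{y'}$ occurs in $W\otimes_KV_y$ for some composition factor $W$ of the $H_K$-module $V^*\otimes_KV$. Again by \eqref{eq-adj}, $W\otimes_K\Omega$ embeds in $V_{y'}\otimes V_y^*$. It is thus a subquotient of $N\otimes_O\Omega$, where
$$N=L\otimes_O\Hom_O(L,O).$$
All composition factors of $N/\mathfrak mN$ are rational. Suppose that $W$ is not one of them. Then some element of $H_K$ annihilates $W$ and acts as the identity on each of them. This element acts invertibly on $N$ by Nakayama's lemma, and hence on every subquotient of $N\otimes_O\Omega$, a contradiction. So $W$ is rational. It follows that $y'$ is algebraic over $y$. Theorem \ref{thm-finite}, applied to the triangles $(g\circ S,h;y)$ and $(g\circ S,h;y')$, proves the claim.

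\emph{Step 3: the action of $z$.} By Step 2, $z$ has a single eigenvalue $\zeta=y(z)$ on $L_\Omega$. In characteristic zero, $L_\Omega$ is completely reducible by Theorem \ref{thm-ss}. In characteristic $p$, the element $z$ is a $q$-th power and $\dim L_\Omega\le q$. In both cases $z$ acts on $L_\Omega$ as the scalar $\zeta$. This action is defined over $\Frac O$, so $\zeta\in\Frac O$.

If $y'\sim y$, then $V_{y'}$ is a subquotient of $(W\otimes_\kk L)\otimes_O\Omega$ for some finite-dimensional $H$-module $W$. Hence the eigenvalues of $x$ on $V_{y'}$ are integral over $O$. So $\zeta$ is integral over $O$. As $O$ is integrally closed, $\zeta\in O$. Therefore $aL=b\zeta L\subseteq bL$. This completes the proof.\qed

\subsection{A counterexample over the real numbers}
The following example is a real form of a variant of the Hopf algebra studied in \cite{GL,AB}.

\begin{example}\label{eg-real}
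Let $A=\mathbb R\langle x,y\rangle/(x^2-y^2,\,xy+yx)$ and $s=x^2$. Then $A$ is an $\mathbb R[s]$-order in the quaternion algebra $(s,s)\cong(s,-1)$ over $\mathbb R(s)$. This is a division algebra, because $s$ is not a sum of two squares in $\mathbb R(s)$. Form the iterated Ore extension $H=A[u;\delta][t^{\pm1};\sigma]$ with
$$[u,x]=y,\quad[u,y]=-x,\quad tx=-xt,\quad ty=-yt,\quad tu=ut.$$
Then $H$ is an affine noetherian domain. It is PI, being a finitely generated module over the commutative subalgebra $\mathbb R[s,u,t^{\pm1}]$. It is a Hopf algebra with $u$ primitive, $t$ group-like, and
$$\Delta(x)=x\otimes1+t\otimes x,\qquad\Delta(y)=y\otimes1+t\otimes y.$$
Put $e=x+iy\in H_{\mathbb C}$. Then $e^2=0$ and $[u,e]=-ie$, and
$$H_{\mathbb C}/(x-iy)=\mathbb C[u,t^{\pm1}]\oplus e\,\mathbb C[u,t^{\pm1}].$$
The first component $f(u,t)$ of a central element of this quotient satisfies $f(u,t)=f(u-i,-t)$, so it does not involve $u$. Hence the center of $H_{\mathbb C}$ maps into $\mathbb C[t^{\pm1}]$ under the surjection $H_{\mathbb C}\to\mathbb C[u,t^{\pm1}]$. It follows that $H$ is not a finitely generated module over its center.
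\end{example}

\end{document}
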